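\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem*{rem}{Remark}
\newtheorem*{nota}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\id}{id}

\title{\bf Reeb-Thurston Stability for Hilsum-Skandalis Maps\\
without Differentiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

A compact leaf of a foliation is surrounded by compact leaves as soon as its holonomy group is finite \cite{Reeb}. This theorem of G.~Reeb is purely topological. W.~P.~Thurston \cite{Thu} discovered that in class $C^1$ the finiteness of the holonomy can be deduced from the linear holonomy and the first real cohomology. J.~Mr\v{c}un \cite{Mrc} extended both theorems to Hilsum-Skandalis maps. In his version of Thurston's theorem the target is an effective \'etale $C^1$-groupoid modeled on a Banach space. A leaf with compact orbit space is then stable if its linear holonomy homomorphism has finite image and a finitely generated kernel $N$ with $\Hom(N,\R)=\{0\}$.

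We ask how much of the differentiable structure is needed for this. Some restriction is unavoidable, since Thurston gave a topological counterexample. The known proofs \cite{Mrc,Scha,Thu}, like the extension by D.~Stowe \cite{Sto}, use that near the leaf a holonomy map differs from a linear map by a map with small Lipschitz constant. In codimension one the order of the transversal provides a substitute for this estimate \cite{Nav1,Pla}. In higher codimension we know of no earlier version of the theorem which does without it.

Our first aim is to show that a bound on the distortion of the holonomy, however large, is enough. To a germ $f$ of a homeomorphism we attach its quasiconformal dilatation $K(f)$ and its midpoint defect $Z(f)$. The latter vanishes if $f$ is of class $C^1$, or merely smooth in the sense of Zygmund \cite{Zyg}. Consider a Hilsum-Skandalis map from $\HH$ to an effective \'etale groupoid $\GG$ which satisfies the topological conditions of \cite{Mrc}, where $\GG_0$ is now only a topological manifold modeled on a Banach space $X$. In Theorem \ref{main} we prove the following. Let $L$ be a leaf with compact orbit space, and let $N$ be a subgroup of finite index in $\pi_1(\HH(L))$ such that
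\begin{enumerate}
\item[(i)] $N$ is finitely generated,
\item[(ii)] $\Hom(N,\R)=\{0\}$, and
\item[(iii)] the holonomy of $N$ is tangent to the identity along some sequence of scales.
\end{enumerate}
Then $L$ has finite holonomy and is stable in each of the following cases:
\begin{enumerate}
\item[(a)] $X$ is arbitrary and the midpoint defect vanishes on $N$,
\item[(b)] $\dim X<\infty$ and the dilatation is bounded on $N$,
\item[(c)] $\dim X\leq 2$ and the dilatation grows subexponentially on $N$.
\end{enumerate}
Case (a) contains the theorem of \cite{Mrc}. For quasiconformal holonomy, condition (b) is also necessary for finiteness. It cannot be omitted in any dimension, even if the holonomy is bi-Lipschitz and everywhere differentiable, and in dimension two the result fails for exponential growth (Example \ref{sharp}). We do not know whether (c) extends to dimensions $3$ and higher.

Our second aim is to remove the tangency condition (iii). In Section \ref{secTan} we construct a substitute for the linear holonomy, with values in a compact Lie group. With it we determine the finitely generated groups for which bounded dilatation always forces finite holonomy: they are those whose finite-dimensional orthogonal representations all have finite image. We solve the same problem for subexponential growth in codimension two. For instance, if a leaf of codimension two has finitely generated perfect fundamental group and quasiconformal holonomy, then either the holonomy is trivial or its dilatation grows exponentially.

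The method is to carry the smallness of the holonomy from one scale down to the next. In case (a) this is elementary. In case (b) the displacement vectors need not be approximately additive, and we obtain approximate homomorphisms instead from the convolution device of A.~M.~Gleason and H.~Yamabe \cite{Gle,Yam}, see also \cite{Tao}. This requires G.~J.~Martin's quasiconformal case of the Hilbert-Smith conjecture \cite{Mar}. (The full conjecture has been announced in \cite{OAI}, but we do not use it. Its H\"older case was applied to $C^1$-actions of lattices in \cite{BDZ}.) In the plane we adapt the straightening of quasiconformal groups due to D.~Sullivan and P.~Tukia \cite{Sul,Tuk}, using weights which decay with the word length. Such weights appear in \cite{Nav2}, and almost invariant metrics are combined with uniformization in \cite{HKR}.

\section{Background}

We collect here the results from the literature on which the proofs depend.

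\subsection{Hilsum-Skandalis Maps}

Our terminology is that of \cite[Chapter 2]{Mrc}. Let $\GG$ be an \'etale groupoid and $\HH$ a topological groupoid. A Hilsum-Skandalis map from $\HH$ to $\GG$ is represented by a principal $\GG$-$\HH$-bibundle $E$, with structure maps $p:E\to\GG_0$ and $w:E\to\HH_0$. An $\HH$-space is called $\HH$-compact, $\HH$-Hausdorff or $\HH$-connected if its orbit space has the corresponding property. The fibers of $E$ are the spaces $p^{-1}(a)$, and $w$ maps their $\HH$-connected components onto the leaves. If the fibers are locally path-connected, the holonomy group of a leaf $L$ is the image of a homomorphism
\[ \mathcal{H}_L:\pi_1(\HH(L))\longrightarrow\GG(a,a). \]
If $\GG$ is effective, $\GG(a,a)$ is a group of germs at $a$ of homeomorphisms of $\GG_0$.

We call $L$ \emph{stable} if each $\HH$-invariant open neighbourhood of $L$ contains another one which consists of $\HH$-compact leaves. The next statement is a special case of the Reeb stability theorem for transitive bibundles \cite[Chapter 3, Section 1]{Mrc}.

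\begin{theo}\label{reeb}
Suppose that $\GG_0$ is locally Hausdorff, $\HH_0$ is locally compact, and the fibers of the principal bibundle $E$ are locally path-connected and $\HH$-Hausdorff. Then any $\HH$-compact leaf with finite holonomy group is stable.
\end{theo}

\subsection{Quasiconformal Maps and Transformation Groups}

We give $\Homeo(\R^q)$ the topology of locally uniform convergence, in which it is a metrizable topological group. We write $B(x,r)$ for a closed ball and $e_1$ for the first basis vector.

For $q\geq2$, the term $K$-quasiconformal refers to the maximal dilatation \cite{Vai}, and the orientation may be reversed. For $q=1$, an embedding $f$ of an interval is called $K$-quasiconformal if $|f(x+t)-f(x)|\leq K|f(x)-f(x-t)|$ for all real $x,t$ for which this makes sense. The following facts are standard \cite{Hei,LV,Vai}.
\begin{enumerate}
\item[(Q1)] Let $F_j$ be $K$-quasiconformal embeddings into $\R^q$ of balls about $0$ whose radii tend to infinity. Suppose that the sequence is \emph{normalized}, i.e.\ that $F_j(0)$ and $\log|F_j(e_1)-F_j(0)|$ are bounded. Then a subsequence converges locally uniformly to a $K$-quasiconformal homeomorphism of $\R^q$.
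\item[(Q2)] There is $Q=Q(q,K)\geq1$ such that any $K$-quasiconformal embedding $f$ with $f(0)=0$ satisfies
\[ Q^{-1}\log\frac{|x|}{|y|}-Q\leq\log\frac{|f(x)|}{|f(y)|}\leq Q\log\frac{|x|}{|y|}+Q \]
whenever $0<|y|\leq|x|$ and $|x|$ is small enough.
\item[(Q3)] For $q\geq2$, quasiconformal maps preserve null sets and have an invertible differential almost everywhere, and the dilatation is submultiplicative. For $q=2$, any measurable field of ellipses with bounded ratio of axes is sent to a field of circles by some quasiconformal homeomorphism of the plane.
\end{enumerate}

\begin{theo}[Martin \cite{Mar}]\label{martin}
A compact subgroup of $\Homeo(\R^q)$ which consists of quasiconformal maps is a Lie group.
\end{theo}

For $q=1$ this is elementary, as such a group has at most two elements. We use Newman's theorem \cite{New,Dre} in the form given in \cite{Par}.

\begin{theo}[Newman]\label{newman}
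There is $t_0=t_0(q)\in(0,1/2)$ such that an action of a compact Lie group on $\R^q$ is trivial if no element moves a point of $B(0,1)$ by more than $t_0$.
\end{theo}

In dimension one we also need the following fact, which goes back to J.~F.~Plante \cite{Pla}; see \cite[Section 2.2.5]{Nav1}.

\begin{theo}\label{plante}
Let $\Lambda$ be a non-trivial finitely generated group of increasing homeomorphisms of $\R$ with $\Hom(\Lambda,\R)=\{0\}$. Then two elements of $\Lambda$ map some compact interval onto disjoint subintervals of its interior.
\end{theo}

Indeed, otherwise $\Lambda$ has no crossed elements. It then preserves a non-zero Radon measure on a component of the complement of its fixed set, and the translation number is a non-zero homomorphism.

\section{Groups of Germs Tangent to the Identity}

In this section we prove the statement about groups of germs from which the stability theorem will follow.

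\begin{nota}
Throughout, $\Gamma$ is a group generated by a finite set $S$ with $1\in S=S^{-1}$, and $X$ is a real Banach space. A \emph{local action} $\rho$ of $\Gamma$ on $X$ is a homomorphism into the group of germs at $0$ of locally defined homeomorphisms of $X$ fixing $0$. We choose representatives $f_\gamma$ of the germs $\rho(\gamma)$, with $f_1=\id$, and put
\[ \delta(x,r)=\frac1r\,\max_{s\in S}\ \sup_{y\in B(x,r)}\|f_s(y)-y\|. \]
For a sequence of local actions $\rho_j$ we write $f_{j,\gamma}$ and $\delta_j$.
\end{nota}

\begin{dfn}
A local action is \emph{weakly tangent to the identity} if $\liminf_{r\to0}\delta(0,r)=0$. The \emph{midpoint defect} of a germ $f$ is
\[ Z(f)=\limsup_{x,y\to0,\ x\neq y}\frac{\|f(x)+f(y)-2f(\frac{x+y}{2})\|}{\|x-y\|+\|f(x)-f(y)\|}. \]
If $X=\R^q$, the \emph{dilatation} $K(f)\in[1,\infty]$ is the infimum of those $K$ for which $f$ has a $K$-quasiconformal representative. We say that $\rho$ has \emph{bounded dilatation} if $\sup_\gamma K(\rho(\gamma))<\infty$, and \emph{subexponential dilatation} if
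\[ \lim_{m\to\infty}\frac1m\log\max_{\gamma\in S^m}K(\rho(\gamma))=0. \]
\end{dfn}

\begin{rem}
These properties do not depend on $S$. For weak tangency, note that if $r$ is small and $\delta(0,r)\leq1/(2m)$, the elements of $S^m$ move the points of $B(0,r/2)$ by at most $mr\delta(0,r)$. Weak tangency holds if all the germs have differential $\id$ at $0$. By the mean value theorem, $Z(f)=0$ for any $C^1$-germ $f$.
\end{rem}

\subsection{The Halving Property}

The first lemma is a quantitative form of \cite[Lemma 1]{Thu}.

\begin{lem}\label{approx}
Assume that $\Hom(\Gamma,\R)=\{0\}$. There is an integer $l\geq1$ such that any map $c$ from $S^{l+1}$ to a normed space satisfies
\[ \max_{s\in S}\|c(s)\|\leq3l\max_{s\in S,\ \gamma\in S^l}\|c(s\gamma)-c(s)-c(\gamma)\|. \]
\end{lem}

\begin{proof}
The abelianization of $\Gamma$ is finite. Hence each $s\in S$ satisfies a relation $s^k=t_1\cdots t_m$ with $k\geq1$ and $m\geq2$, in which the letters $t_i\in S$ can be grouped into mutually inverse pairs. Let $l$ bound all these $k$ and $m$, and let $D$ be the maximum on the right. We have $\|c(1)\|\leq D$, so $\|c(t)+c(t^{-1})\|\leq2D$ for $t\in S$. Expanding the two sides of the relation gives $\|c(s^k)-kc(s)\|\leq kD$ and $\|c(s^k)\|\leq2mD$. Thus $k\|c(s)\|\leq3lD$.
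\end{proof}

\begin{dfn}
A local action has the \emph{halving property} with constant $\eta>0$ if there is $r_0>0$, called a threshold, such that
\[ \delta(x,r)\leq\eta\quad\Longrightarrow\quad\delta(x,r/2)\leq\eta \]
whenever $\|x\|+r\leq r_0$.
\end{dfn}

\begin{lem}\label{halving}
Suppose that $\rho$ has the halving property with constant $\eta$ and threshold $r_0$. If $\delta(0,r)\leq\eta/2$ for one $r\leq r_0$, then $\rho$ is trivial. In particular, this is so if $\rho$ is weakly tangent to the identity.
\end{lem}

\begin{proof}
For $\|x\|\leq r/2$ we have $\delta(x,r/2)\leq2\delta(0,r)\leq\eta$. By induction, $\|f_s(x)-x\|\leq2^{-k}\eta r$ for all $k\geq1$ and $s\in S$.
\end{proof}

\begin{prop}\label{zygmund}
Assume that $\Hom(\Gamma,\R)=\{0\}$. There are $\eps,\eta>0$, depending only on $\Gamma$ and $S$, such that any local action on any Banach space with $Z(\rho(s))<\eps$ for all $s\in S$ has the halving property with constant $\eta$.
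\end{prop}

\begin{proof}
With $l$ as in Lemma \ref{approx}, put
\[ n=24l,\qquad\eta=\frac1{2ln},\qquad\eps=\frac{\eta}{36ln}. \]
Choose $r_0$ so small that on $B(0,r_0)$ we have $f_{s\gamma}=f_s\circ f_\gamma$ for $s\in S$, $\gamma\in S^l$, and the quotients defining $Z(f_s)$ are at most $\eps$. Write $\varphi_\gamma=f_\gamma-\id$.

Suppose that $\|x\|+r\leq r_0$ and $\delta(x,r)\leq\eta$. For $y,z\in B(x,r)$ and $s\in S$ we have $\|y-z\|+\|f_s(y)-f_s(z)\|\leq6r$, so
\begin{equation}\label{second}
\|\varphi_s(y)+\varphi_s(z)-2\varphi_s(\tfrac{y+z}2)\|\leq6\eps r.
\end{equation}
Fix $y\in B(x,r/2)$, $s\in S$ and $\gamma\in S^l$, and let $v=\varphi_\gamma(y)$. Induction on the word length gives $\|v\|\leq l\eta r=r/(2n)$. The points $y+kv$, $0\leq k\leq n$, therefore lie in $B(x,r)$. Put
\[ d_k=\varphi_s(y+(k+1)v)-\varphi_s(y+kv),\qquad0\leq k<n. \]
By (\ref{second}) we have $\|d_k-d_0\|\leq6k\eps r$, while $\|\sum_kd_k\|\leq2\eta r$. Hence $\|d_0\|\leq(2\eta/n+3n\eps)r$.

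Now $d_0=\varphi_{s\gamma}(y)-\varphi_s(y)-\varphi_\gamma(y)$. Lemma \ref{approx}, applied to $c(\gamma)=\varphi_\gamma(y)$, gives
\[ \max_{s\in S}\|\varphi_s(y)\|\leq3l(2\eta/n+3n\eps)r=\eta r/2. \]
This says that $\delta(x,r/2)\leq\eta$.
\end{proof}

\subsection{Bounded Dilatation}

We first show that the trivial action is isolated among the $K$-quasiconformal actions on the whole of $\R^q$. This may be seen as a version of Newman's theorem for infinite groups.

\begin{nota}
Fix $q$ and $K$. Define a continuous function on $\Homeo(\R^q)$ by
\[ \nu(g)=\sup_{|x|\leq1}\max\{|g(x)-x|,\,|g^{-1}(x)-x|\}. \]
Let $\mathcal P$ be the set of homeomorphisms $g$ such that $g^m$ is $K$-quasiconformal for all $m\in\mathbb Z$, and let $U_t=\{g\in\mathcal P\mid\nu(g)\leq t\}$. By (Q1), $\mathcal P$ is closed and $U_t$ is compact for $t<1/2$. Note that $U_t=U_t^{-1}$.
\end{nota}

\begin{lem}\label{nss}
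Let $t_0$ be as in Theorem \ref{newman}.
\begin{enumerate}
\item[(i)] If all the positive powers of $g$ lie in $U_{t_0}$, then $g=\id$.
\item[(ii)] Any neighbourhood of $\id$ in $\Homeo(\R^q)$ contains $U_t$ for some $t>0$.
\item[(iii)] For any $t>0$ there is $m_0$ such that $g,g^2,\ldots,g^{m_0}\in U_{t_0}$ implies $g\in U_t$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), the closure of the group generated by $g$ is a compact group contained in $U_{t_0}$. It is trivial by Theorems \ref{martin} and \ref{newman}. An element of $U_0$ fixes $B(0,1)$ pointwise, and so do its powers. Thus $U_0=\{\id\}$, and (ii) follows by compactness. If (iii) failed, a limit of counterexamples would be an element $g$ with $\nu(g)\geq t$ and with all positive powers in $U_{t_0}$, contrary to (i).
\end{proof}

\begin{theo}\label{gap}
Assume that $\Hom(\Gamma,\R)=\{0\}$. For any $q$ and $K$ there is $\eta\in(0,1/2)$ with the following property. If $\tau:\Gamma\to\Homeo(\R^q)$ is a homomorphism such that each $\tau(\gamma)$ is $K$-quasiconformal and $\nu(\tau(s))\leq\eta$ for all $s\in S$, then $\tau$ is trivial.
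\end{theo}

\begin{proof}
(a) We begin by choosing constants which do not depend on $\tau$. Let $l$ be as in Lemma \ref{approx}. By Lemma \ref{nss} (ii) there is $t\in(0,t_0]$ such that $\nu\leq t_0$ on $U^3$, where $U=U_t$. Let $m_0$ be given by Lemma \ref{nss} (iii) for this $t$.

Put $W=\{g\in\Homeo(\R^q)\mid\nu(g)<t/2\}$. Take an open neighbourhood $W_0$ of $\id$ with $W_0^{-1}W_0\subset W$, and cover the compact set $U^3$ by a finite number $M$ of left translates of $W_0$. Take a continuous function $\beta:\Homeo(\R^q)\to[0,1]$ which equals $1$ on $W$ and vanishes where $\nu\geq t$. By compactness and Lemma \ref{nss} (ii), the quantity
\[ \omega(\eta)=\sup\{\,|\beta(y^{-1}\sigma yz)-\beta(z)|\ \mid\ y\in U^3,\ \sigma\in U_\eta,\ z\in U\,\} \]
tends to $0$ with $\eta$. Choose $\eta\in(0,1/2)$ so that $\nu\leq t$ on $(U_\eta)^l$ and
\begin{equation}\label{choice}
6l^2Mm_0\,\omega(\eta)<1.
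\end{equation}

(b) Suppose that $\tau$ is as in the statement and non-trivial. The closure $\Lambda$ of $\tau(\Gamma)$ lies in $\mathcal P$, so $A=\Lambda\cap U$ is a compact neighbourhood of $\id$ in $\Lambda$. Thus $\Lambda$ is locally compact. Let $\mu$ be its left Haar measure with $\mu(\Lambda\cap W)=1$. If $g\in\Lambda\cap hW_0$, then $\Lambda\cap hW_0\subset g(\Lambda\cap W)$. It follows that $\mu(A^3)\leq M$.

Put $\Sigma=\tau(S)$, so that $\Sigma^l\subset A$. By Lemma \ref{nss} (i) there is a largest integer $n\geq1$ with $\Sigma^n\subset A$. Take $g\in\Sigma^{n+1}\setminus A$. By the choice of $m_0$, some power $g_0=g^m$ with $1\leq m\leq m_0$ has $\nu(g_0)>t_0$. Hence
\[ g_0\in\Sigma^{2nm_0}\setminus A^3. \]

Let $\Lambda$ act on the bounded functions on $\Lambda$, with the supremum norm, by $(g\psi)(x)=\psi(g^{-1}x)$. Define
\[ d(x)=\inf\{k\geq0\mid x\in\Sigma^kA\},\qquad\psi(x)=\max\{0,\,1-d(x)/n\}. \]
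The function $\psi$ is Borel, equals $1$ on $A$ and vanishes outside $A^2$. Moreover $\|\sigma\psi-\psi\|\leq1/n$ for $\sigma\in\Sigma$. Now set
\[ \Phi(x)=\int_\Lambda\psi(y)\beta(y^{-1}x)\,d\mu(y),\qquad c(\gamma)=\tau(\gamma)\Phi-\Phi. \]
We have $\Phi(\id)\geq\mu(\Lambda\cap W)=1$, and $\Phi$ vanishes outside $A^3$. Evaluation at $g_0$ shows that $\|g_0\Phi-\Phi\|\geq1$. By the triangle inequality,
\begin{equation}\label{lower}
\max_{s\in S}\|c(s)\|\geq\frac1{2nm_0}.
\end{equation}

(c) Let $s\in S$ and $\gamma\in S^l$, and write $\sigma=\tau(s)$. The function $\chi=\tau(\gamma)\psi-\psi$ is bounded by $l/n$ and vanishes outside $A^3$. We have $c(s\gamma)-c(s)-c(\gamma)=\sigma c(\gamma)-c(\gamma)$. By the left invariance of $\mu$, the value of this function at $x$ is
\[ \int_{A^3}\chi(y)\,\bigl(\beta(y^{-1}\sigma^{-1}x)-\beta(y^{-1}x)\bigr)\,d\mu(y). \]
The two arguments of $\beta$ are obtained from each other by left multiplication by $y^{-1}\sigma^{\pm1}y$. If one of them lies in $U$, the values of $\beta$ differ by at most $\omega(\eta)$. Otherwise both values are zero. Therefore
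\[ \|c(s\gamma)-c(s)-c(\gamma)\|\leq lM\omega(\eta)/n. \]
Lemma \ref{approx} and (\ref{lower}) now give $1/(2nm_0)\leq3l^2M\omega(\eta)/n$, which contradicts (\ref{choice}).
\end{proof}

To apply this to germs we rescale and pass to a limit.

\begin{lem}\label{limit}
Let $F_{j,\gamma}$, for $j\geq1$ and $\gamma\in\Gamma$, be partially defined maps of $\R^q$ with $F_{j,1}=\id$, and let $K_\gamma<\infty$. Suppose that for any $\gamma,\gamma'$ and any ball, $F_{j,\gamma}$ is a $K_\gamma$-quasiconformal embedding and $F_{j,\gamma\gamma'}=F_{j,\gamma}\circ F_{j,\gamma'}$ on this ball once $j$ is large. Suppose also that $(F_{j,s})_j$ is normalized for each $s\in S$. Then, along a subsequence, each $F_{j,\gamma}$ converges locally uniformly to a $K_\gamma$-quasiconformal homeomorphism $\tau(\gamma)$, and $\tau$ is a homomorphism.
\end{lem}

\begin{proof}
By (Q1) we may assume that the maps $F_{j,s}$ converge to homeomorphisms. Induction on the word length shows that all the $F_{j,\gamma}$ converge to homeomorphisms, and the relations pass to the limit. All the sequences are then normalized, so (Q1) gives the bound on the dilatation.
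\end{proof}

\begin{prop}\label{bounded}
Assume that $\Hom(\Gamma,\R)=\{0\}$. For any $q$ and $K$ there are $\eta>0$ and an integer $R\geq1$ such that any local action on $\R^q$ with $K(\rho(\gamma))<K$ for all $\gamma\in S^R$ has the halving property with constant $\eta$.
\end{prop}

\begin{proof}
Take $\eta$ from Theorem \ref{gap}, and suppose that for each $R=j$ there is a counterexample $\rho_j$. Let $B_j$ be a ball about $0$ on which, for all $\gamma,\gamma'\in S^j$, the map $f_{j,\gamma}$ is a $K$-quasiconformal embedding and $f_{j,\gamma\gamma'}=f_{j,\gamma}\circ f_{j,\gamma'}$. Since the halving property fails for every threshold, there are $x_j$ and $r_j$ with
\[ B(x_j,jr_j)\subset B_j,\qquad\delta_j(x_j,r_j)\leq\eta<\delta_j(x_j,r_j/2). \]
As $\eta<1/2$, Lemma \ref{limit} applies to the maps $F_{j,\gamma}(u)=(f_{j,\gamma}(x_j+r_ju)-x_j)/r_j$. The limit $\tau$ is an action by $K$-quasiconformal maps with $\nu(\tau(s))\leq\eta$ for all $s\in S$. But some $\tau(s)$ moves a point by at least $\eta/2$, contrary to Theorem \ref{gap}.
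\end{proof}

\subsection{Subexponential Dilatation}

In the plane, a change of chart reduces the problem to Proposition \ref{bounded}.

\begin{lem}\label{straight}
Let $\rho$ be a local action on $\R^2$ with subexponential dilatation, and let $\eps>0$. There is a quasiconformal homeomorphism $h$ of $\R^2$ fixing $0$ such that $K(h\rho(s)h^{-1})\leq e^{4\eps}$ for all $s\in S$. If $\rho$ is weakly tangent to the identity, so is $h\rho h^{-1}$.
\end{lem}

\begin{proof}
Choose $m\geq1$ and a disc $D$ about $0$ on which all the $f_\gamma$, $\gamma\in S^m$, are $e^{\eps m}$-quasiconformal. Write $|\gamma|$ for the word length. For almost every $x\in D$ put
\[ A_\gamma(x)=\frac{df_\gamma(x)}{|\det df_\gamma(x)|^{1/2}},\qquad\|v\|_x=\max_{\gamma\in S^m}e^{-\eps|\gamma|}\,|A_\gamma(x)v|. \]
Since $\|A_\gamma(x)\|\leq e^{\eps m}$, we have $|v|\leq\|v\|_x\leq e^{\eps m}|v|$. For the same reason the terms with $|\gamma|=m$ do not exceed the term with $\gamma=1$, so the maximum is attained in $S^{m-1}$.

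Let $s\in S$. For almost every $x$ near $0$ and all $\gamma\in S^{m-1}$, the chain rule gives $A_\gamma(f_s(x))A_s(x)=A_{\gamma s}(x)$. As $|\gamma s|\leq|\gamma|+1$, we get $\|A_s(x)v\|_{f_s(x)}\leq e^\eps\|v\|_x$. Together with the same inequality for $s^{-1}$, this shows that the unit balls $C_x$ of these norms satisfy
\[ e^{-\eps}C_{f_s(x)}\subset A_s(x)C_x\subset e^{\eps}C_{f_s(x)}. \]
Consider the positive definite matrices $P_x=\int_{C_x}vv^{T}dv$. Since $|\det A_s(x)|=1$,
\[ e^{-4\eps}P_{f_s(x)}\leq A_s(x)P_xA_s(x)^T\leq e^{4\eps}P_{f_s(x)}. \]
Thus the ellipses $O_x=P_x^{1/2}B(0,1)$ satisfy $e^{-2\eps}O_{f_s(x)}\subset A_s(x)O_x\subset e^{2\eps}O_{f_s(x)}$. They form a measurable field with bounded ratio of axes, which we extend by circles outside $D$. By (Q3), a quasiconformal homeomorphism $h$ with $h(0)=0$ sends this field to circles. Almost everywhere near $0$, the differential of the quasiconformal map $hf_sh^{-1}$ then sends circles to ellipses with ratio of axes at most $e^{4\eps}$. This proves the first assertion.

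Suppose that $\delta(0,r_j)\to0$ for some $r_j\to0$, and put $r_j'=|h(r_je_1)|$. By (Q1) we may assume that $h_j(u)=h(r_ju)/r_j'$ converges in $\Homeo(\R^2)$. The maps $F_{j,s}(u)=f_s(r_ju)/r_j$ tend to the identity uniformly on $B(0,1)$. Hence the maps $h_jF_{j,s}h_j^{-1}$ do so on some fixed ball about $0$. These are the maps $hf_sh^{-1}$ rescaled by $r_j'$, which proves the second assertion.
\end{proof}

On the line we argue directly.

\begin{prop}\label{line}
Assume that $\Hom(\Gamma,\R)=\{0\}$. A local action on $\R$ which has subexponential dilatation and is weakly tangent to the identity is trivial.
\end{prop}

\begin{proof}
(a) Suppose not, and put $d(x)=\max_{s\in S}|f_s(x)-x|$. We use a standard point selection argument. Given $j\geq1$, choose $r<1/j$ with $\delta(0,r)\leq1/(4j)$, and a point $x\in B(0,r/2)$ with $d(x)>0$. As long as there is $y\in B(x,jd(x))$ with $d(y)>2d(x)$, replace $x$ by $y$. At each stage the steps already made, together with any possible next step, have total length at most $2jd(x)\leq r/2$. So we never leave $B(0,r)$, where $d$ is bounded, and the process stops at a point $x_j$.

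Apply Lemma \ref{limit} to the maps $(f_\gamma(x_j+r_ju)-x_j)/r_j$ with $r_j=8d(x_j)$. We obtain an action $\tau$ on $\R$ in which $\tau(\gamma)$ is $2K(\rho(\gamma))$-quasiconformal. Each generator moves every point by at most $1/4$, and is therefore increasing. Some generator moves $0$ by $1/8$.

(b) By Theorem \ref{plante} there are $p\geq1$, elements $g_1,g_2\in\tau(S^p)$ and a compact interval $J$ such that $g_1J$ and $g_2J$ are disjoint and lie in $J$, at distance at least $\kappa>0$ from its end-points. The $2^k$ positive words of length $k\geq1$ in $g_1,g_2$ map $J$ onto disjoint subintervals of $g_1J\cup g_2J$. One of them, $w_k$, thus satisfies $|w_kJ|\leq2^{-k}|J|$. Choose $C$ such that for all $m$ the elements of $\tau(S^m)$ are $C2^{m/(4p)}$-quasiconformal. Choose an integer $k_0\geq1$ with $C2^{-3k_0/4}|J|<\kappa$.

Let $I_i$ be the interval of length $2^i|J|$ concentric with $J$. Let $\theta_i$ be the least $m$ such that $gI_i\subset J$ for some $g\in\tau(S^m)$, so that $\theta_0=0$. Suppose that $\theta_i$ is finite and realized by $g$, and put $k=\lceil\theta_i/(3p)\rceil+k_0$. The interval $I_{i+1}$ is covered by $I_i$ and its two adjacent translates. Hence $w_kgI_{i+1}$ lies within distance
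\[ C2^{(\theta_i+pk)/(4p)}\,2^{-k}|J|\leq C2^{-3k_0/4}|J|<\kappa \]
of $w_kJ$, and so it lies in $J$. Thus $\theta_{i+1}\leq\frac43\theta_i+p(k_0+1)$, which gives $\theta_i=O((4/3)^i)$. On the other hand, a generator changes the length of an interval by at most $1/2$, so $\theta_i\geq2(2^i-1)|J|$. This is a contradiction.
\end{proof}

We can now combine the three cases.

\begin{theo}\label{germs}
Let $\Gamma$ be a finitely generated group with $\Hom(\Gamma,\R)=\{0\}$, and let $\rho$ be a local action of $\Gamma$ on $X$ which is weakly tangent to the identity. Then $\rho$ is trivial if one of the following holds:
\begin{enumerate}
\item[(a)] $Z(\rho(\gamma))=0$ for all $\gamma\in\Gamma$,
\item[(b)] $X=\R^q$ and $\rho$ has bounded dilatation,
\item[(c)] $X=\R$ or $X=\R^2$, and $\rho$ has subexponential dilatation.
\end{enumerate}
\end{theo}

\begin{proof}
Cases (a) and (b) follow from Lemma \ref{halving} together with Propositions \ref{zygmund} and \ref{bounded}. For $X=\R$, case (c) is Proposition \ref{line}. For $X=\R^2$, take $R$ from Proposition \ref{bounded} with $K=2$, and apply Lemma \ref{straight} with $e^{4\eps R}<2$. The conjugate action has dilatation less than $2$ on $S^R$ and is weakly tangent to the identity. It is trivial by Lemma \ref{halving}.
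\end{proof}

\section{Tangent Actions}\label{secTan}

A quasiconformal germ may have no differential, and its rescalings may even degenerate, as they do for $x\mapsto x/\log(1/|x|)$. In this section we show that the condition $\Hom(\Gamma,\R)=\{0\}$ prevents such degeneration. The resulting limits play the part of the linear holonomy.

\begin{prop}\label{tangent}
Assume that $\Hom(\Gamma,\R)=\{0\}$. Let $\rho_j$ be local actions on $\R^q$ such that $\limsup_jK(\rho_j(\gamma))\leq K<\infty$ for all $\gamma$. There are positive numbers $\bar r_j\to0$ with the following property. For any choice of $r_j\in(0,\bar r_j]$, the maps $f_{j,\gamma}(r_ju)/r_j$ converge locally uniformly, along a subsequence, to a homomorphism $\tau$ from $\Gamma$ into a compact Lie group of $K$-quasiconformal homeomorphisms of $\R^q$ fixing $0$.
\end{prop}

\begin{proof}
(a) Choose integers $m_j\to\infty$ such that $K(\rho_j(\gamma))<K+1$ for $\gamma\in S^{m_j}$. Let $Q=Q(q,K+1)$, and put
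\[ \lambda_{j,\gamma}(t)=-\log|f_{j,\gamma}(e^{-t}e_1)|. \]
By (Q2) there is $T_j\geq1$ such that for $\gamma,\gamma'\in S^{m_j}$ and $t'\geq t\geq T_j$,
\begin{gather}
Q^{-1}(t'-t)-Q\leq\lambda_{j,\gamma}(t')-\lambda_{j,\gamma}(t)\leq Q(t'-t)+Q,\label{r1}\\
t/(2Q)\leq\lambda_{j,\gamma}(t)\leq2Qt,\label{r2}\\
|\lambda_{j,\gamma\gamma'}(t)-\lambda_{j,\gamma}(\lambda_{j,\gamma'}(t))|\leq Q.\label{r3}
\end{gather}
We enlarge $T_j$ so that on $B(0,e^{-T_j})$ these $f_{j,\gamma}$ are $(K+1)$-quasiconformal and $f_{j,\gamma\gamma'}=f_{j,\gamma}\circ f_{j,\gamma'}$. Put $\bar r_j=e^{-jT_j}$. Given $r_j\leq\bar r_j$, write $t_j=-\log r_j\geq jT_j$. We claim that the numbers
\[ D_j=\max_{s\in S}|\lambda_{j,s}(t_j)-t_j| \]
are bounded.

Suppose not. By (\ref{r2}) we have $D_j\leq2Qt_j$ for large $j$, so along a subsequence $D_j\to\infty$ and $t_j/D_j\to b\in(0,\infty]$. On the interval $I=(-b,\infty)$ consider the functions
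\[ u_{j,\gamma}(v)=\bigl(\lambda_{j,\gamma}(t_j+D_jv)-t_j\bigr)/D_j. \]
On any compact subset of $I$ we have $t_j+D_jv\geq T_j$ for large $j$. Since $|u_{j,s}(0)|\leq1$, the inequality (\ref{r1}) allows us to assume that each $u_{j,s}$ converges locally uniformly. By (\ref{r2}) the limit maps $I$ into $I$. By (\ref{r3}) and induction, all the $u_{j,\gamma}$ converge, and the limits $u_\gamma$ form an action of $\Gamma$ on $I$. By (\ref{r1}) each $u_\gamma$ is increasing and $Q$-bi-Lipschitz, and $|u_s(0)|=1$ for some $s\in S$.

The function $\xi=\sup_\gamma u_\gamma'$ is defined almost everywhere, takes values in $[1,Q]$ and satisfies $(\xi\circ u_\gamma)u_\gamma'=\xi$. Hence $\gamma\mapsto\int_0^{u_\gamma(0)}\xi(v)\,dv$ is a non-zero homomorphism to $\R$. This contradiction proves the claim.

(b) The claim says that the rescaled generators are normalized. Lemma \ref{limit} provides a limit action $\tau$ by maps which fix $0$. They are $K'$-quasiconformal for every $K'>K$, hence $K$-quasiconformal. Let $\Lambda$ be the closure of $\tau(\Gamma)$. By (Q1) the function $g\mapsto\log|g(e_1)|$ is proper on $\Lambda$, so $\Lambda$ is locally compact. Let $\mu$ be a left Haar measure, and put
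\[ Y=\{g\in\Lambda\mid g(e_1)\in B(0,2)\}. \]
For $h\in\Lambda$ we have $hY=\{g\mid g(e_1)\in hB(0,2)\}$, which differs from $Y$ by a relatively compact set. Therefore
\[ \kappa(h)=\int_\Lambda(1_Y-1_{hY})\,d\mu \]
defines a homomorphism $\Lambda\to\R$, and it must vanish on $\tau(\Gamma)$.

If $\Lambda$ is not compact, then $\log|g(e_1)|$ is unbounded on $\tau(\Gamma)$. By (Q1) the maps $g/|g(e_1)|$ form a relatively compact subset of $\Homeo(\R^q)$. Passing to an inverse if necessary, we thus find $h\in\tau(\Gamma)$ with $hB(0,2)\subset B(0,1/2)$. Then $hY\subset Y$, and $Y\setminus hY$ is a neighbourhood of $\id$ in $\Lambda$. This gives $\kappa(h)>0$, which is impossible. So $\Lambda$ is compact, and it is a Lie group by Theorem \ref{martin}.
\end{proof}

\begin{theo}\label{groups}
Let $\Gamma$ be a finitely generated group.
\begin{enumerate}
\item[(1)] All the local actions of $\Gamma$ with bounded dilatation, in all finite dimensions, have finite image if and only if all the finite-dimensional orthogonal representations of $\Gamma$ have finite image.
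\item[(2)] All the local actions of $\Gamma$ on $\R^2$ with subexponential dilatation have finite image if and only if the kernel $N$ of every homomorphism $\Gamma\to O(2)$ has finite index and satisfies $\Hom(N,\R)=\{0\}$. If $\Gamma$ is perfect, all such local actions are trivial.
\end{enumerate}
\end{theo}

\begin{proof}
(1) The condition is necessary, as orthogonal maps have dilatation $1$. Suppose that it holds. Any subgroup $N$ of finite index then satisfies $\Hom(N,\R)=\{0\}$. Otherwise $N$ would have an orthogonal representation with infinite image, which we could induce to $\Gamma$.

Let $\rho$ have bounded dilatation, and apply Proposition \ref{tangent} with $\rho_j=\rho$. A compact Lie group embeds in an orthogonal group, so $N=\Ker\tau$ has finite index and is finitely generated. By the construction of $\tau$, the restriction $\rho|_N$ is weakly tangent to the identity. It is trivial by Theorem \ref{germs} (b).

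(2) Suppose that the condition holds. The trivial homomorphism shows that $\Hom(\Gamma,\R)=\{0\}$. Let $\rho$ have subexponential dilatation. By Lemma \ref{straight} it has conjugates $\rho_j$ with $K(\rho_j(\gamma))\to1$ for all $\gamma$.

The kernels of the homomorphisms $\Gamma\to O(2)$ are finitely generated, so they can be listed as $N_1,N_2,\ldots$\,. Fix generators for each, and let $\eta_i$ be the constant of Proposition \ref{bounded} for $N_i$ and $K=2$. For fixed $i$ and large $j$, the restriction $\rho_j|_{N_i}$ has the halving property with constant $\eta_i$. Choose $r_j\leq\bar r_j$ below a threshold for each of those $\rho_j|_{N_i}$, $i\leq j$, which have this property.

Proposition \ref{tangent} gives a homomorphism $\tau$ into a compact group of $1$-quasiconformal homeomorphisms of the plane fixing $0$. These are linear similarities, so $\tau(\Gamma)\subset O(2)$ and $\Ker\tau=N_i$ for some $i$. Along the subsequence, the generators of $N_i$ rescaled by $r_j$ tend to the identity. By Lemma \ref{halving}, some $\rho_j$ is trivial on $N_i$, and hence so is $\rho$. If $\Gamma$ is perfect, the condition holds and $N_i=\Gamma$, because $O(2)$ is solvable.

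Conversely, let $\tau:\Gamma\to O(2)$ violate the condition. If its image $F$ is infinite, $\tau$ itself is a local action with infinite image. Otherwise there is a non-zero homomorphism $\phi:\Ker\tau\to\R$. Choose a closed sector with vertex $0$ whose translates under $F$ meet only at $0$. Let $\alpha\geq0$ be a smooth function with compact support in this sector and with non-zero germ at $0$. The translates under $F$ of the vector field $\alpha(x)x$ commute, so their flows and $F$ define a smooth action of $\R^F\rtimes F$ on the plane. The differentials at $0$ are orthogonal, so all the germs have dilatation $1$.

Compose this action with the standard embedding $\Gamma\to(\Ker\tau)^F\rtimes F$ followed by $\phi$ in each coordinate. An element $\gamma\in\Ker\tau$ acts on the sector by the flow at time $\phi(\gamma)$. Its germ has infinite order if $\phi(\gamma)\neq0$.
\end{proof}

\section{Reeb-Thurston Stability for Topological Bibundles}

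We now return to Hilsum-Skandalis maps.

\begin{nota}
In this section $\GG$ is an effective \'etale groupoid such that $\GG_0$ is locally homeomorphic to a Banach space $X$, and $\HH$ is a topological groupoid with $\HH_0$ locally compact. We fix a principal $\GG$-$\HH$-bibundle whose fibers are locally path-connected and $\HH$-Hausdorff, and an $\HH$-compact leaf $L$. Any topological chart of $\GG_0$ centred at the point $a$ turns $\mathcal H_L$ into a local action $\rho_L$ of $\pi_1(\HH(L))$ on $X$, whose image is isomorphic to the holonomy group of $L$. The assumptions on $\rho_L$ below need to hold in one such chart only.
\end{nota}

\begin{theo}[Reeb-Thurston stability without differentiability]\label{main}
Let $N$ be a subgroup of finite index in $\pi_1(\HH(L))$ such that
\begin{enumerate}
\item[(i)] $N$ is finitely generated,
\item[(ii)] $\Hom(N,\R)=\{0\}$, and
\item[(iii)] $\rho_L|_N$ is weakly tangent to the identity.
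\end{enumerate}
Assume in addition one of the following:
\begin{enumerate}
\item[(a)] $Z(\rho_L(\gamma))=0$ for all $\gamma\in N$,
\item[(b)] $X=\R^q$ and $\rho_L|_N$ has bounded dilatation,
\item[(c)] $X=\R$ or $X=\R^2$, and $\rho_L|_N$ has subexponential dilatation.
\end{enumerate}
Then $L$ has finite holonomy group and is stable.
\end{theo}

\begin{proof}
By Theorem \ref{germs}, $\rho_L$ is trivial on $N$, so its image is finite. Since $\GG_0$ is locally Hausdorff, Theorem \ref{reeb} applies.
\end{proof}

\begin{rem}
If $\GG$ is a $C^1$-groupoid and $N$ is the kernel of the linear holonomy homomorphism, then (iii) and (a) hold automatically, and we recover the theorem of \cite[Chapter 3, Section 3]{Mrc}.

The proofs use only finitely many elements of $N$ in cases (a) and (b). By Proposition \ref{zygmund}, it suffices in (a) that the generators have midpoint defect below a positive constant which does not depend on $X$. By Proposition \ref{bounded}, it suffices in (b) that, for some $K$, the dilatation is less than $K$ on the words of length at most $R$, where $R$ depends only on $N$, its generators, $q$ and $K$.
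\end{rem}

\begin{cor}\label{free}
Suppose that $X=\R^q$, that $\pi=\pi_1(\HH(L))$ is finitely generated, and that all the germs $\rho_L(\gamma)$ are quasiconformal.
\begin{enumerate}
\item[(1)] Assume that all the finite-dimensional orthogonal representations of $\pi$ have finite image. Then the holonomy group of $L$ is finite if and only if $\rho_L$ has bounded dilatation, and in that case $L$ is stable.
\item[(2)] Assume that $q=2$, and that the kernel $N$ of every homomorphism $\pi\to O(2)$ has finite index and satisfies $\Hom(N,\R)=\{0\}$. Then either the dilatation of $\rho_L$ grows exponentially, or $L$ has finite holonomy group and is stable. In the second case the holonomy is trivial if $\pi$ is perfect.
\end{enumerate}
\end{cor}

\begin{proof}
Combine Theorems \ref{groups} and \ref{reeb}. In (2), submultiplicativity shows that the limit in the definition of subexponential dilatation exists, so the growth is either subexponential or exponential.
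\end{proof}

\begin{rem}
A topological foliation of codimension $q$ on a Hausdorff manifold $M$ is the special case in which $\HH=M$ and $\GG$ is the groupoid of germs of homeomorphisms of $\R^q$. Theorem \ref{main} and Corollary \ref{free} then give arbitrarily small neighbourhoods of the compact leaf $L$ which consist of compact leaves. Finite generation is automatic in this case.
\end{rem}

We close with a variant of Thurston's example \cite{Thu}, which shows that regularity of the individual germs cannot replace the conditions (b) and (c).

\begin{ex}\label{sharp}
Let $\Gamma$ be the preimage of the $(2,3,7)$ triangle group in the universal cover of $PSL_2(\R)$. It is the fundamental group of a closed homology $3$-sphere $L$, so it is finitely generated and perfect. It acts faithfully on $\R$ by analytic diffeomorphisms which commute with the unit translation, and this translation belongs to $\Gamma$.

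Let $\Gamma$ act on $\R^q$ through the first coordinate. Each element is bi-Lipschitz and has bounded displacement. Conjugate by the inversion $x\mapsto y=x/|x|^2$. The resulting germs $f_\gamma$ at $0$ are analytic away from $0$, and
\[ |f_\gamma(x)-x|=\frac{|\gamma y-y|}{|\gamma y|\,|y|}=O(|x|^2),\qquad\|df_\gamma(x)\|=\frac{|y|^2}{|\gamma y|^2}\,\|d\gamma(y)\|=O(1). \]
So they are bi-Lipschitz and everywhere differentiable, with differential $\id$ at $0$.

The suspension over $L$ of the action on $\R^q\cup\{\infty\}$ is a foliation of codimension $q$ on a closed manifold. The fixed point gives a leaf $L$ which satisfies (i), (ii) and (iii) with $N=\Gamma$. All the other orbits are infinite, so $L$ is the only compact leaf and is not stable. For $q\geq2$ the dilatation grows at most exponentially, by (Q3). For $q=2$ it grows exactly exponentially, by Corollary \ref{free}.
\end{ex}

\end{document}
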